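# Quasi-Galois symmetries of the modular $S$-matrix: a converse theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuchs, Schellekens and Schweigert showed that every integer scaling of the weights of a WZW theory gives an identity between entries of the modular matrix $S$. We classify all identities of this shape, allowing non-invertible maps, arbitrary phases, two different levels and two different simple Lie algebras. For each pair of algebras, apart from finitely many exceptions and their lifts to higher levels, they are composed of scalings, simple currents, diagram isomorphisms and special isogenies. The last of these act as scalings by $\sqrt2$ or $\sqrt3$. In particular we obtain all monomial symmetries of $S$ at large level. We also extend the quasi-Galois sum rule to a family of relations which, at every level, accounts for all rational linear relations among the entries of $S$ and for the whole rational commutant of $S$.

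## 1 Introduction

The modular matrix $S$ of a rational conformal field theory determines the fusion rules and constrains the torus partition function. Its entries are far from independent. Simple currents [1] and Galois symmetry [2,3] relate them to one another in any rational theory.

For WZW theories, Fuchs, Schellekens and Schweigert [4] found more. Multiplying the shifted weights by any integer $\ell$, whether or not it defines a Galois automorphism, gives an identity
$$\epsilon_\ell(a)\,S_{\sigma a,b}=\epsilon_\ell(b)\,S_{a,\sigma b}.$$
Here $\sigma$ need not be invertible and $\epsilon_\ell$ takes the values $0,\pm1$. From these *quasi-Galois symmetries* they obtained zeros of $S$, a sum rule, matrices commuting with $S$, and relations between different levels. Whether other identities of this kind exist was not settled. For signed permutations the possibility is mentioned in [5].

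The completeness results known to us concern bijections without phases. Gannon, Ruelle and Walton classified the automorphism invariants [6]. Gannon found all pairs of bijections with $S'_{\sigma a,\tau b}=S_{a,b}$, that is, all isomorphisms of affine fusion rings [7]. Such maps fix the vacuum, so this class excludes most Galois symmetries, as well as all non-invertible quasi-Galois symmetries.

In this paper we study the general identity
$$\epsilon(a)\,S'_{\sigma a,b}=C\,\eta(b)\,S_{a,\tau b},\tag{1.1}$$
where $S$ and $S'$ belong to any two WZW theories based on simple Lie algebras, $\sigma$ and $\tau$ are arbitrary maps, and $\epsilon,\eta$ are phases or zero. Our main result, Theorem 1, is a converse to the construction of [4]. For fixed algebras, and for all levels taken together, the solutions of (1.1) form explicit families, with finitely many exceptions up to a change of level. The families contain one ingredient that is absent from [4], the special isogenies of non-simply laced algebras.

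The proof uses a limit argument. It does not list the exceptions or bound their number explicitly. In this respect the result of [7], in its narrower setting, is more precise.

Section 2 constructs the families. In section 3 we prove that they are complete, and in section 4 we specialize to invertible symmetries. Section 5 treats sum rules and the commutant of $S$. Section 6 describes the identities that come from special isogenies.

## 2 Quasi-Galois maps

Let $\mathfrak g$ be a simple Lie algebra of rank $r$, with Weyl group $W$, and let $V$ be the real span of its roots. Long roots have squared length $2$ and short roots $2/m$. In the simply laced case $m=1$ and all roots count as short. Denote the weight, root, coweight and coroot lattices by $P,Q,P^\vee,L$. Then $P=L^*$, $P^\vee=Q^*$, $L\subset Q$ and $L\subset P^\vee\subset P$. We write $\alpha_i,\omega_i,\omega_i^\vee,w_i$ for the simple roots, fundamental weights, fundamental coweights and simple reflections, and $a_i=(a,\alpha_i^\vee)$ for Dynkin labels.

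All highest weights are shifted by the Weyl vector $\rho$. At level $k\ge0$ the *height* is $h=k+g^\vee$, with $g^\vee$ the dual Coxeter number. The finite group
$$A=P/hL$$
carries the non-degenerate pairing $\langle a,b\rangle=\exp[-2\pi i(a,b)/h]$. The set $P_h$ of integrable weights is a set of representatives for the free $W$-orbits on $A$. All other elements of $A$ lie on walls, meaning that they are fixed by a reflection. The Kac–Peterson formula [8] reads
$$S_{a,b}=\mathcal N\sum_{w\in W}\operatorname{sgn}(w)\langle wa,b\rangle,\qquad \mathcal N=i^{(\dim\mathfrak g-r)/2}|A|^{-1/2}.\tag{2.1}$$
On $P_h\times P_h$ this matrix is symmetric and unitary, and $S_{a,\rho}\neq0$.

We use (2.1) for all $a,b\in A$. Let $[a]\in\mathbb C^{P_h}$ be $\operatorname{sgn}(w)$ times the basis vector labelled by $wa$ if $wa\in P_h$, and zero if $a$ lies on a wall. Then $S_{a,b}$ is a bilinear function of $[a]$ and $[b]$.

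The annihilator of $Q$ in $A$ is $Z=hP^\vee/hL$. Its elements are fixed by $W$ and act by translation as simple currents. The characters of $P/Q$ are the functions $\langle\cdot,z\rangle$ with $z\in Z$.

Primes will refer to a second theory $(\mathfrak g',h')$. A *quasi-symmetry* from $(\mathfrak g,h)$ to $(\mathfrak g',h')$ is a solution of (1.1), for all $a\in P_h$ and $b\in P'_{h'}$, consisting of

- maps $\sigma:P_h\to P'_{h'}$ and $\tau:P'_{h'}\to P_h$,
- functions $\epsilon,\eta$ with values in $U(1)\cup\{0\}$, with $\epsilon$ not identically zero,
- a constant $C\ne0$.

To construct examples, suppose that the two Coxeter diagrams are isomorphic. Fix an isomorphism, number the nodes accordingly, and let $\theta:W\to W'$ be given by $\theta(w_i)=w_i'$. Let $M:A\to A'$ be a homomorphism with
$$Mw=\theta(w)M\qquad\text{for all }w\in W.\tag{2.2}$$
Define $M^*:A'\to A$ by $\langle Ma,b\rangle'=\langle a,M^*b\rangle$. For $z\in Z$ and $z'\in Z'$, formula (2.1) gives
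$$\frac{\langle a,z\rangle}{\mathcal N'}\,S'_{Ma+z',\,b}
=\langle a,z\rangle\langle z',b\rangle'\sum_w\operatorname{sgn}(w)\langle Mwa,b\rangle'
=\frac{\langle z',b\rangle'}{\mathcal N}\,S_{a,\,M^*b+z}.\tag{2.3}$$
Unless it vanishes identically, this is a quasi-symmetry. We call a quasi-symmetry *standard* if
$$\epsilon(a)[\sigma a]=\gamma\,\langle a,z\rangle\,[Ma+z']\qquad(a\in P_h)\tag{2.4}$$
for some $\theta,M,z,z'$ as above and some constant $\gamma$. Since $S$ is invertible, $\eta(b)[\tau b]$ is then a constant multiple of $\langle z',b\rangle'[M^*b+z]$.

The maps $M$ can be listed. There are two cases.

1. The diagram isomorphism preserves root lengths. Then $\mathfrak g\cong\mathfrak g'$, and we put $\varphi\,\omega_i=\omega_i'$.
2. It exchanges long and short roots, which happens for $B_r\leftrightarrow C_r$ (including $B_2$), $F_4$ and $G_2$. We put $\varphi\,\omega_i=\omega_i'^\vee$, so that $\varphi\,\alpha_i=\alpha_i'^\vee$, and call $\varphi$ a *special isogeny*.

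In both cases $\varphi w=\theta(w)\varphi$, $\varphi P\subset P'$ and $\varphi L\subset L'$, and $\varphi L$ contains a simple coroot.

**Proposition.** *The solutions of (2.2) are the maps*
$$Ma=\ell\,\varphi a+f(a),\qquad \ell\in\mathbb Z,\quad h'\mid \ell h,\quad f\in\operatorname{Hom}(P/Q,Z').\tag{2.5}$$

*Proof.* As maps $P\to A'$, all the $\ell\varphi+f$ satisfy (2.2). Because $L\subset Q$, they vanish on $hL$ precisely when $h'\mid\ell h$.

Conversely, let $M:P\to A'$ satisfy (2.2) and put $B(a,b)=\langle Ma,b\rangle'$. From $B(w_ia,b)=B(a,w_i'b)$ we get $B(\alpha_i,b)^{a_i}=B(a,\alpha_i')^{b_i}$. With $q_i=B(\omega_i,\alpha_i')$, taking first $a=\omega_i$ and then $b=\omega_i'$ gives
$$B(\alpha_i,b)=q_i^{\,b_i},\qquad B(a,\alpha_i')=q_i^{\,a_i}.\tag{2.6}$$
Now evaluate $B(\alpha_i,\alpha_j')$ in both ways. Across a single bond this gives $q_j=q_i$. Across a multiple bond with $\alpha_i$ short it gives $q_j=q_i^m$ in case 1 and $q_j=q_i$ in case 2. Hence all $q_j$ are powers of $q_i$, for one fixed $i$ with $\alpha_i$ short.

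The number $(\varphi\omega_i,\alpha_i')$ equals $1/m$ in case 1 and $1$ in case 2, and in both cases it generates the group $(P',\alpha_i')$. So there is an integer $\ell$ such that $M-\ell\varphi$ has $q_i=1$, and hence all $q_j=1$. By (2.6), $M-\ell\varphi$ vanishes on $Q$ and takes values in $Z'$. ∎

The scalings of [4] are the case $h=h'$, $\varphi=\mathrm{id}$, $f=0$. The relations of [4] between a height and its divisors are the case $h'\mid h$, $\ell=1$, $\varphi=\mathrm{id}$, $f=0$.

## 3 The converse theorem

To compare quasi-symmetries at different heights we need an invariant that does not refer to the height. Choose $a$ with $\epsilon(a)\neq0$ and put $b=\rho'$ in (1.1). This shows that $\eta(\rho')\ne0$, so neither side of (1.1) vanishes at $(\rho,\rho')$. Divide the common value of the two sides by its value at $(\rho,\rho')$, and extend it to $P\times P'$ by antisymmetry under the two affine Weyl groups. We call the resulting function $F(a,b)$ the *kernel*.

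The kernel and the heights determine $\epsilon(a)[\sigma a]$ and $\eta(b)[\tau b]$ up to constant factors. The rank of the matrix $F$ is the number of distinct $\sigma a$ with $\epsilon(a)\neq0$, and we call it the *rank* of the quasi-symmetry.

A quasi-symmetry can be lifted from $h$ to any multiple $\ell h$, by the height-changing maps of [4]: one extends $\epsilon$ and $\sigma$ using the affine Weyl group at height $h$ and replaces $\tau b$ by $\ell\,\tau b$. The same applies to $h'$. Lifting does not change the kernel.

**Theorem 1.** *Fix simple Lie algebras $\mathfrak g$ and $\mathfrak g'$. The non-standard quasi-symmetries from $(\mathfrak g,h)$ to $(\mathfrak g',h')$, for all $h$ and $h'$ together, have only finitely many different kernels. In particular there is a number $R(\mathfrak g,\mathfrak g')$ such that every quasi-symmetry of rank greater than $R(\mathfrak g,\mathfrak g')$ has the form (2.4), with $M$ given by (2.5).*

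Exceptions do occur. An example is rank-level duality between $C_r$ at level $k$ and $C_k$ at level $r$, for $k\ne r$ (see [7]).

The proof occupies the remainder of this section, and later sections use only the statement. The idea is that an infinite sequence of kernels has a limit depending on a continuous parameter, and that the leading exponents in this parameter are very rigid. We need one arithmetic fact.

**Mann's theorem** [9]. *If $j$ roots of unity sum to zero and no proper non-empty subsum vanishes, then the order of the ratio of any two of them divides the product of the primes $p\le j$.*

The use of this theorem in an ultrapower is familiar from model theory; see [10].

### Step 1: a form without heights

For a field $\mathbb F$ of characteristic zero and a point $t\in\operatorname{Hom}(P,\mathbb F^\times)$, written $a\mapsto t^a$, put
$$N_a(t)=\sum_w\operatorname{sgn}(w)\,t^{wa},\qquad \delta(t)=N_\rho(t)=t^\rho\prod_{\alpha>0}(1-t^{-\alpha}).$$
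The point $t$ is *regular* if $\delta(t)\neq0$. Let $D$ be the set of strictly dominant weights and $D_1=\{\rho,\rho+\omega_1,\dots,\rho+\omega_r\}$.

The $W$-invariant Laurent polynomials are generated by the fundamental characters $N_{\rho+\omega_i}/\delta$ [11]. This has two consequences. Points with the same fundamental characters are $W$-conjugate. Moreover,

$(\ast)$ a function on $D$ of the form $a\mapsto\gamma N_a(t)$ is determined by its values on $D_1$.

Indeed, if its value at $\rho$ is zero it vanishes identically, and otherwise its values on $D_1$ give the fundamental characters of $t$.

Regard $c\in A$ as the point $a\mapsto\langle a,c\rangle$, so that $S_{a,c}=\mathcal N N_a(c)$. Given a quasi-symmetry, extend $\epsilon$ and $\sigma$ to $D$ as follows. If $[a]=\pm[a_0]$ with $a_0\in P_h$, put $\epsilon(a)=\pm\epsilon(a_0)$ and $\sigma a=\sigma a_0$. If $[a]=0$, put $\epsilon(a)=0$ and $\sigma a=\sigma\rho$. Extend $\eta$ and $\tau$ in the same way, and normalize $\epsilon(\rho)=\eta(\rho')=1$. Then
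$$F(a,b)=\epsilon(a)\frac{N'_b(\sigma a)}{\delta'(\sigma\rho)}=\eta(b)\frac{N_a(\tau b)}{\delta(\tau\rho')}\qquad(a\in D,\ b\in D').\tag{3.1}$$
All $\sigma a$ and $\tau b$ are regular points of finite order. By $(\ast)$, applied to $\mathfrak g'$, the kernel is determined by the finitely many $\eta(b)$ and $\tau b$ with $b\in D_1'$. Of these, $\tau b$ matters only if $\eta(b)\ne0$.

### Step 2: the limit

Suppose that the theorem is false. Then there is a sequence of non-standard quasi-symmetries, indexed by $\nu\in\mathbb N$, with pairwise distinct kernels $F_\nu$.

Fix a non-principal ultrafilter on $\mathbb N$. "Almost all $\nu$" will refer to it. Let ${}^*\mathbb C$ be the field of complex sequences modulo equality for almost all $\nu$. Our sequence defines elements $\epsilon(a),\eta(b)$ and regular points $\sigma a,\tau b$ over ${}^*\mathbb C$, for $a\in D$ and $b\in D'$. They satisfy (3.1), and $\epsilon(a)\overline{\epsilon(a)}$ and $\eta(b)\overline{\eta(b)}$ lie in $\{0,1\}$.

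Let $\mu\subset\mathbb C$ be the group of roots of unity. Let $U\subset{}^*\mathbb C^\times$ be generated by $\mu$ and all values of the points $\sigma a$ and $\tau b$. This group is countable, and its torsion subgroup is $\mu$. Since $\mu$ is divisible, it is a direct factor of $U$. The countable torsion-free group $U/\mu$ embeds in $\mathbb R$. We can therefore choose an injective homomorphism
$$u\mapsto\zeta_u\,e^{\lambda_us},\qquad\zeta_u\in\mu,\ \lambda_u\in\mathbb R,\tag{3.2}$$
from $U$ to functions of a complex variable $s$, which is the identity on $\mu$.

A finite sum of elements of $U$ vanishes if and only if its part in each coset of $\mu$ vanishes. To see this, split the sum for each $\nu$ into minimal vanishing subsums. By Mann's theorem there are only finitely many possibilities for the splitting and for the ratios within each subsum. One of them occurs for almost all $\nu$, and then each subsum lies in one coset of $\mu$.

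Distinct exponentials are linearly independent, so the same criterion holds for the images under (3.2). Hence (3.2) extends to an embedding of the field $\mathbb Q(U)$ into the meromorphic functions of $s$. We identify $\mathbb Q(U)$ with its image. Complex conjugation inverts the elements of $U$, so it becomes $g(s)\mapsto\overline{g(-\bar s)}$.

We claim that each non-zero $\epsilon(a)$ is a single exponential. Putting $b=\rho'$ in (3.1) gives
$$\epsilon(a)=\frac{\delta'(\sigma\rho)\,N_a(\tau\rho')}{\delta(\tau\rho')\,\delta'(\sigma a)}\in\mathbb Q(U).$$
The denominator is a product of exponentials and non-zero binomials $1-\zeta e^{\lambda s}$. Its zeros therefore lie on the imaginary axis, where $|\epsilon(a)|=1$. So $\epsilon(a)$ is entire, and it has no zeros because $\epsilon(a)\overline{\epsilon(a)}=1$.

An entire quotient of exponential sums has order at most one. By Hadamard's theorem, $\epsilon(a)=\epsilon_0(a)e^{\lambda s}$. The exponent $\lambda$ is real because the modulus is one on the imaginary axis. Comparing leading terms as $s\to+\infty$ shows that $\epsilon_0(a)\in\mathbb Q(\mu)$. The same holds for $\eta(b)$, with a coefficient $\eta_0(b)$.

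Write
$$(\sigma a)^b=t_a^{\,b}\,e^{(b,x(a))s},\qquad(\tau b)^a=(t'_b)^a\,e^{(a,y(b))s},$$
where $t_a,t_b'$ are complex points of finite order, $x(a)\in V'$ and $y(b)\in V$. We may replace each $\sigma a$ and $\tau b$ by a Weyl conjugate, using the same Weyl element for all $\nu$, and adjust the signs of $\epsilon$ and $\eta$. We may thus assume that all $x(a)$ and $y(b)$ are dominant.

With $d=\delta(\tau\rho')$ and $d'=\delta'(\sigma\rho)$, equation (3.1) becomes an identity of exponential sums,
$$d\,\epsilon(a)\,N'_b(\sigma a)=d'\,\eta(b)\,N_a(\tau b).\tag{3.3}$$
The two sides play symmetric roles. The *degree* of a non-zero exponential sum will mean its largest exponent. Let $p(a)$ and $q(b)$ be the degrees of $d\,\epsilon(a)$ and $d'\eta(b)$, when these are non-zero.

### Step 3: leading terms

We first show that the points $t_a$ with $\epsilon(a)\ne0$ have bounded order. Let $k_0$ be the number field generated by the $\eta_0(b)$ and the values of the $t'_b$, for $b\in D_1'$. For $b\in D_1'$ we have
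$$\frac{N'_b(\sigma a)}{\delta'(\sigma a)}=\frac{\eta(b)N_a(\tau b)}{N_a(\tau\rho')}.$$
An automorphism of $\mathbb Q(\mu)$ over $k_0$, acting on the coefficients of exponential sums, fixes the right-hand side. It therefore fixes the fundamental characters of $\sigma a$, and maps $\sigma a$ to a Weyl conjugate. So $t_a$ has at most $|W'|$ conjugates over $k_0$, which bounds its order.

The same argument applies to $t'_b$. Fix $n\geq1$ divisible by the orders of all $t_a$ with $\epsilon(a)\neq0$ and all $t_b'$ with $\eta(b)\ne0$.

Suppose $\epsilon(a)\ne0$, and let $J(a)$ be the set of nodes $j$ with $(\alpha_j',x(a))=0$. The stabilizer of $x(a)$ is the parabolic subgroup $W'_{J(a)}$. For $b\in D'$, all exponents of $N'_b(\sigma a)$ are at most $(b,x(a))$, and this value is attained only by the terms with $w\in W'_{J(a)}$. If $b_j\equiv1\pmod n$ for all $j\in J(a)$, the coefficient of this exponent is
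$$\sum_{w\in W'_{J(a)}}\operatorname{sgn}(w)\,t_a^{\,wb}=t_a^{\,b}\prod_\alpha(1-t_a^{-\alpha})\ne0.\tag{3.4}$$
The product runs over the positive roots orthogonal to $x(a)$. It is non-zero because $t_a^\alpha=(\sigma a)^\alpha$ for these roots and $\sigma a$ is regular. For such $b$, the left side of (3.3) thus has degree exactly $p(a)+(b,x(a))$. There is a symmetric statement for the right side.

Let $D_0\subset D$ consist of the weights all of whose labels are $\equiv1\pmod n$, and define $D_0'$ likewise. For $a\in D_0$ the right side of (3.3) is non-zero at $b=\rho'$, so $\epsilon(a)\neq0$. Similarly $\eta(b)\ne0$ for $b\in D_0'$. Comparing degrees gives
$$p(a)+(b,x(a))=q(b)+(a,y(b))\qquad(a\in D_0,\ b\in D_0').$$
The left side is affine in $b$, the right side is affine in $a$, and $D_0,D_0'$ span $V,V'$ affinely. The common value is therefore
$$G(a,b)=(b,Ka)+(b,x_1)+(a,y_1)+c,$$
with a linear map $K:V\to V'$, vectors $x_1\in V'$, $y_1\in V$, and a real number $c$. Hence, on $D_0$ and $D_0'$ respectively,
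$$x(a)=Ka+x_1,\qquad p(a)=(a,y_1)+c,\tag{3.5}$$
$$y(b)=K^tb+y_1,\qquad q(b)=(b,x_1)+c.\tag{3.6}$$

Below, *generic* means outside the zero set of some non-zero polynomial. Our weights will range over sets in which each label runs through an infinite arithmetic progression. No finite union of such zero sets covers a set of this kind.

Put $J=\bigcap_{a\in D_0}J(a)$. By (3.5), $J(a)=J$ for generic $a\in D_0$. We can now extend (3.6):

$(\ast\ast)$ If $b\in D'$ and $b_j\equiv1\pmod n$ for all $j\in J$, then $\eta(b)\neq0$ and (3.6) holds.

Indeed, for generic $a\in D_0$ the left side of (3.3) is non-zero of degree $G(a,b)$. So $\eta(b)\ne0$, and since $a\in D_0$ the right side has degree $q(b)+(a,y(b))$. Varying $a$ gives (3.6).

### Step 4: $K$ intertwines the Weyl groups

We show that for every node $i$ of $\mathfrak g'$,
$$w_i'x_1=x_1\qquad\text{and}\qquad w_i'K\in KW.\tag{3.7}$$
If $i\in J$, then $\alpha_i'$ is orthogonal to $Ka+x_1$ for all $a\in D_0$. So $w_i'$ fixes $x_1$ and the image of $K$, and (3.7) holds.

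Now let $i\notin J$. Let $a$ range over the elements of $D_0$ with $J(a)=J$. Let $b$ range over the elements of $D'$ with
$$b_i\equiv0,\qquad b_j\equiv1\quad(j\ne i)\pmod n.$$
Both (3.5) and, by $(\ast\ast)$, (3.6) apply.

The possible exponents on the left of (3.3) are
$$p(a)-\lambda+(wb,Ka+x_1).$$
Here $w$ runs over the cosets $W'_Jw$, and $\lambda$ runs over a fixed finite set, determined by $d$, whose smallest element is $0$. These polynomials in $(a,b)$ are pairwise distinct, because $W'_J$ is the full stabilizer of $Ka+x_1$. For generic $(a,b)$ their values are therefore distinct.

Consider the term with $\lambda=0$ and $w=w_i'$. Since $w_i'b=b-b_i\alpha_i'\equiv b\pmod{nP'}$, its coefficient is a non-zero multiple of (3.4). So for generic $(a,b)$ its exponent also occurs on the right of (3.3).

The exponents on the right have the form $q(b)-\lambda'+(wa,y(b))$, with finitely many choices of $\lambda'$ and $w\in W$. For one of these choices we must have, identically in $a$ and $b$,
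$$(a,y_1)+(w_i'b,Ka+x_1)=(b,x_1)-\lambda'+(wa,K^tb+y_1).$$
The bilinear parts give $w_i'K=Kw$, and the parts linear in $b$ give $w_i'x_1=x_1$. This proves (3.7).

It follows that $x_1=0$ and $W'K\subset KW$. By symmetry $y_1=0$ and $KW\subset W'K$. The kernel of $K$ is therefore $W$-stable and its image is $W'$-stable. As $V$ and $V'$ are irreducible, $K$ is either zero or invertible.

### Step 5: the case $K=0$

Here $x(\rho)=0$ and $y(\rho')=0$, so $\sigma\rho$, $d$ and $d'$ do not depend on $s$. Equation (3.3) with $a=\rho$ shows that $\eta(b)\delta(\tau b)$ does not depend on $s$ either.

Suppose $\eta(b)\neq0$. Then $\delta(\tau b)$ is a single exponential. By the product formula it contains both exponents $\pm(\rho,y(b))$. Since $y(b)$ is dominant, $y(b)=0$, and then $\eta(b)$ is constant as well.

Our embedding is injective and fixes $\mathbb Q(\mu)$. So, for $b\in D_1'$, the numbers $\eta_\nu(b)$, and the points $\tau_\nu b$ where $\eta_\nu(b)\ne0$, are the same for almost all $\nu$. By Step 1, infinitely many of the kernels $F_\nu$ coincide. This contradicts the choice of the sequence.

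### Step 6: the case of invertible $K$

Now $\theta(w)=KwK^{-1}$ is an isomorphism $W\to W'$, and $K$ maps chambers to chambers. Since $K\rho=x(\rho)$ is dominant, $K$ maps the dominant chamber onto the dominant chamber. Thus $\theta$ comes from an isomorphism of Coxeter diagrams, and $J$ is empty.

By $(\ast\ast)$ and its symmetric counterpart, $\epsilon$ and $\eta$ vanish nowhere, and for all $a\in D$ and $b\in D'$
$$x(a)=Ka,\qquad y(b)=K^tb,\qquad p(a)=q(b)=c.$$
In particular $\epsilon(a)$ and $\eta(b)$ do not depend on $s$.

The leading terms of (3.3) now give, for all $a\in D$ and $b\in D'$,
$$\frac{\epsilon(a)\,(\sigma a)^b}{(\sigma\rho)^{\rho'}}=\frac{\eta(b)\,(\tau b)^a}{(\tau\rho')^\rho}.$$
The common value $\Phi(a,b)$ lies in $U$, because $\Phi(a,b)=(\sigma a)^{b-\rho'}(\tau\rho')^{a-\rho}$. It is multiplicatively affine in each variable. So it is a constant times $\xi(a)\xi'(b)B(a,b)$, for $U$-valued characters $\xi,\xi'$ of $P,P'$ and a $U$-valued bicharacter $B$ of $P\times P'$. Consequently
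$$(\sigma a)^b=\xi'(b)B(a,b),\qquad(\tau b)^a=\xi(a)B(a,b),\qquad\eta(b)=\xi'(b-\rho').\tag{3.8}$$

Next consider the other terms of (3.3). The term of $w$ on the right and the term of $\theta(w)^{-1}$ on the left have exponents within a bounded distance of $(b,Kwa)$, the differences lying in a fixed finite set. For generic $(a,b)$ the terms belonging to different $w$ therefore have no exponent in common, and (3.3) splits into
$$d\,\epsilon(a)\,(\sigma a)^{\theta(w)^{-1}b}=d'\,\eta(b)\,(\tau b)^{wa}\qquad(w\in W).$$
Dividing by the equation for $w=1$ and using (3.8), we get
$$\xi'(\theta(w)^{-1}b-b)\,B(a,\theta(w)^{-1}b)=\xi(wa-a)\,B(wa,b).$$
The generic pairs contain a translate of $D_1\times D_1'$, and both sides are multiplicatively affine in each variable. So this identity holds on all of $P\times P'$. Putting $a=0$ or $b=0$ shows that $\xi$ and $\xi'$ are trivial on the root lattices. In particular they take values in $\mu$. What remains is
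$$B(wa,\theta(w)b)=B(a,b).\tag{3.9}$$

Finally we return to finite $\nu$. The bicharacter $B$ is given by finitely many elements of $U$, so it is represented by a sequence of $\mu$-valued bicharacters $B_\nu$. Consider (3.9), the first equation of (3.8) for $a\in D_1$, and the other two for $b\in D_1'$. These amount to finitely many equations, so they hold for almost all $\nu$. Fix such a $\nu$, with heights $h,h'$.

The points $\sigma_\nu a$ are trivial on $h'L'$, and so is $\xi'$, because $L'\subset Q'$. Since $D_1$ generates $P$, it follows that $B_\nu(P,h'L')=1$. In the same way $B_\nu(hL,P')=1$. Hence $B_\nu(a,b)=\langle Ma,b\rangle'$ for a homomorphism $M:A\to A'$, and (3.9) gives (2.2).

Write $\xi=\langle\cdot,z\rangle$ and $\xi'=\langle z',\cdot\rangle'$ with $z\in Z$ and $z'\in Z'$. By (3.1), (3.8) and (2.3) there is a constant $\gamma$ such that
$$F_\nu(a,b)=\gamma\,\langle z',b\rangle' N_a(M^*b+z)=\gamma\,\langle a,z\rangle\,N'_b(Ma+z')$$
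for all $a\in D$ and $b\in D_1'$. By $(\ast)$ the outer two expressions agree for all $b\in D'$. Since $S'$ is invertible, this is (2.4).

The $\nu$-th quasi-symmetry is therefore standard, contrary to our assumption. Theorem 1 is proved. ∎

## 4 Invertible symmetries

A matrix is *monomial* if it has exactly one non-zero entry in each row and each column. A pair of unitary monomial matrices with $XS=SY$ is a quasi-symmetry of rank $|P_h|$, with $X_{a,c}=\epsilon(a)\delta_{c,\sigma a}$. At large level such pairs have no exceptions.

**Corollary.** *Fix $\mathfrak g$, and let $h$ be sufficiently large. If $X,Y$ are unitary monomial matrices with $XS=SY$, then*
$$\epsilon(a)[\sigma a]=\gamma\,\langle a,z\rangle\,\big[\ell\varphi\,(a+f(a))+z'\big].$$
*Here $\ell$ is coprime to $|A|$, $\varphi$ is an automorphism of the Dynkin diagram, $z,z'\in Z$, and $f\in\operatorname{Hom}(P/Q,Z)$. Thus, up to a phase, $X$ is a product of Galois symmetries, diagram automorphisms and simple current symmetries.*

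*Proof.* Take $h$ so large that $|P_h|>R(\mathfrak g,\mathfrak g)$ and $D_1\subset P_h$. Then (2.4) holds, with $M=\ell_0\varphi+f_0$. The set $MA+z'$ is $W$-stable and meets every free orbit, so it contains $D_1$. Hence $MA$ contains all $\omega_i$, and $M$ is onto. This gives
$$P=\ell_0\varphi P+hP^\vee.$$

A special isogeny has $\varphi P=P^\vee\neq P$, so $\varphi$ must be a diagram automorphism. Multiplication by $\ell_0$ is then surjective on $P/hP^\vee$. This group has exponent $mh$, so $\ell_0$ is coprime to $mh$.

Choose $\ell\equiv\ell_0\pmod{mh}$ coprime to $|A|$. Since $mP\subset P^\vee$ and $mQ\subset L$, the map $(\ell_0-\ell)\varphi$ lies in $\operatorname{Hom}(P/Q,Z)$. Hence $M=\ell\varphi(1+f)$ for some $f$ in this group. ∎

## 5 Sum rules and $S$-matrix invariants

We now consider relations with more than one term on each side. The result of this section holds at every level and has no exceptions. Its proof is elementary. It follows the approach used for the joint commutant of $S$ and $T$ by Bauer and Itzykson [12] and by Gannon [13], who proved that lattice partition functions span that commutant.

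For a subgroup $H\subset A\times A$, put
$$H^\perp=\{(u,v):\langle x,u\rangle=\langle y,v\rangle\text{ for all }(x,y)\in H\}.$$
Then $|H||H^\perp|=|A|^2$ and $H^{\perp\perp}=H$. For $a,b\in P_h$ define
$$\Pi^H_{a,b}=\frac1{|W|}\sum_{w,w'\in W}\operatorname{sgn}(ww')\,\mathbf 1_H(wa,w'b).$$

**Theorem 2.** *For every $\mathfrak g$, every $h$ and every $H$,*
$$|A|\,\Pi^HS=|H|\,S\,\Pi^{H^\perp}.\tag{5.1}$$
*Every linear relation among the entries of $S$ with rational coefficients is a rational linear combination of entries of these equations. The rational matrices commuting with $S$ are spanned by the matrices*
$$Z^H=|A|\,\Pi^H+|H|\,\Pi^{H^\perp}.$$

If $H$ is the graph of multiplication by $\ell$, then $\Pi^H$ is the quasi-Galois matrix $\Pi^{(\ell)}$ of [4] and $\Pi^{H^\perp}$ is its transpose. In that case (5.1) is the basic identity of [4]. For the transposed graph, (5.1) is the sum rule of [4].

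*Proof.* Consider the $A\times A$ matrices $\mathcal F_{x,y}=\langle x,y\rangle$ and $(I_H)_{x,y}=\mathbf 1_H(x,y)$. Inserting
$$\mathbf 1_{H^\perp}(u,v)=\frac1{|H|}\sum_{(x,y)\in H}\overline{\langle x,u\rangle}\langle y,v\rangle$$
gives $|H|\,\mathcal FI_{H^\perp}=|A|\,I_H\mathcal F$.

Let $E$ be the $A\times P_h$ matrix whose column $a$ is $|W|^{-1/2}\sum_w\operatorname{sgn}(w)\delta_{wa}$. Then
$$E^tE=1,\qquad\mathcal N\mathcal FE=ES,\qquad\Pi^H=E^tI_HE.$$
Multiplying the previous identity by $E^t$ on the left and $E$ on the right gives (5.1). Applying (5.1) to both $H$ and $H^\perp$ shows that $Z^H$ commutes with $S$.

Let $n$ be the exponent of $A$ and $\Gamma=(\mathbb Z/n)^\times$. The matrices $\Pi^{(\ell)}$, $\ell\in\Gamma$, form a finite group. The Galois conjugates of $\hat S=S/\mathcal N$ are the matrices $\Pi^{(\ell)}\hat S$.

We claim that the $\Pi^H$ span the commutant of this group, over $\mathbb Q$ and hence over $\mathbb C$. They belong to it because subgroups are stable under $\Gamma$. Conversely, if $X$ belongs to it, then $EXE^t$ is a $\Gamma$-invariant function on $A\times A$. A $\Gamma$-orbit is the set of generators of a cyclic subgroup. By Möbius inversion, $EXE^t$ is a linear combination of the $I_H$, and so $X$ is a linear combination of the $\Pi^H$.

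Now let $Y$ be any complex matrix that satisfies all the equations (5.1) in place of $S$. Then $Y\hat S^{-1}$ commutes with every $\Pi^H$. By the double commutant theorem it lies in the span of the $\Pi^{(\ell)}$, $\ell\in\Gamma$. So $Y$ is a linear combination of Galois conjugates of $\hat S$, and it satisfies every rational linear relation that $S$ satisfies. By linear duality, each such relation is a combination of entries of (5.1).

Finally, a rational matrix $X$ commuting with $\hat S$ commutes with its Galois conjugates, and hence with all $\Pi^{(\ell)}$, $\ell\in\Gamma$. Thus $X=\sum_Hx_H\Pi^H$ with $x_H\in\mathbb Q$, and
$$2X=X+S^{-1}XS=|A|^{-1}\sum_Hx_HZ^H.\qquad∎$$

The scalings alone give only a small part of this space. Its complexification is the commutant of the group generated by $S$ and the $\Pi^{(\ell)}$, $\ell\in\Gamma$. Modulo scalars this group has at most $2|\Gamma|$ elements. By the character formula, the dimension of its commutant is at least $|P_h|^2/(2|\Gamma|)$, which grows at least as fast as a constant times $h^{2r-1}$. On the other hand there are at most $n=O(h)$ different matrices $\Pi^{(\ell)}+\Pi^{(\ell)t}$. For $r\ge2$ they span a subspace whose relative dimension tends to zero.

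## 6 Special isogenies

Case 2 of the Proposition gives identities that are not among those of [4]. The maps $\varphi$ themselves are classical. They underlie Chevalley's special isogenies in characteristic $2$ and $3$, and Kumar and Stembridge have applied them to tensor product multiplicities [14].

In terms of shifted Dynkin labels, with Bourbaki's numbering, they are
$$\begin{array}{ll}
G_2: & \varphi(a_1,a_2)=(3a_2,\,a_1),\\[1mm]
F_4: & \varphi(a_1,a_2,a_3,a_4)=(a_4,\,a_3,\,2a_2,\,2a_1),\\[1mm]
B_r\to C_r: & \varphi(a_1,\dots,a_r)=(2a_1,\dots,2a_{r-1},\,a_r).
\end{array}$$
For $G_2$ and $F_4$, and for $B_2$ after identifying it with $C_2$, the map $\varphi$ is self-adjoint and $\varphi^2=m$. At every level, (2.3) gives
$$S_{\varphi a,b}=S_{a,\varphi b}.\tag{6.1}$$
This is a square root of the quasi-Galois scaling by $m$. By Theorem 2, the corresponding matrix plus its transpose commutes with $S$.

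For the classical pair at a common height we obtain
$$S^{C_r}_{\varphi a,\,b}=2^{1-r/2}\,S^{B_r}_{a,\,\varphi^tb},\qquad\varphi^tb=(b_1,\dots,b_{r-1},\,2b_r),$$
which can also be read off from the determinant form of the two matrices. By Theorem 1, this is the only pair of non-isomorphic simple algebras that admits quasi-symmetries of unbounded rank.

As an example take $G_2$ at level $2$, so that $h=6$ and
$$P_6=\{(1,1),\,(2,1),\,(3,1),\,(1,2)\}.$$
The weight $\varphi\rho=(3,1)$ belongs to the 27-dimensional representation. The products of $\rho$ with the long positive roots are $1,2,3$, so $3\rho$ lies on a wall. Hence (6.1) gives
$$S_{(3,1),(3,1)}=S_{\varphi\rho,\varphi\rho}=S_{\rho,3\rho}=0.$$

Neither of the two mechanisms for zeros described in [4] explains this one. The theory has no non-trivial simple currents. An integer scaling that is not a Galois symmetry has $\ell$ divisible by $2$ or $3$, so $\ell\rho$ lies on a wall. Then $S_{\ell a,\rho}=S_{a,\ell\rho}=0$ for all $a$, so the scaling sends every weight to a wall and gives no information. The zero is accounted for by the scaling by $\sqrt3$.
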